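\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\allowdisplaybreaks
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathcal D}
\newcommand{\T}{\mathcal T}
\newcommand{\HH}{\mathcal H}

\begin{document}

\title{\Large Global stability of traveling waves to a logarithmic\\ chemotaxis model with fast diffusion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{quote}
\small\textbf{Abstract}: We study the traveling waves with a vacuum end state of a chemotaxis model with logarithmic sensitivity and diffusion $(u^p)_{xx}$, $0<p\le1$. For $p<1$, Li, Li, Li and Mei proved their stability under small perturbations of zero mass, and left the case of nonzero mass open. We remove the zero-mass condition for every $p$. For $\frac12\le p\le1$ we also remove the smallness condition, so the waves attract arbitrarily large perturbations. For $p<\frac12$ only the relative entropy of the data has to be small. When the perturbation has finite mass, the solution converges to one explicit translate of the wave. The proof rests on two Lyapunov functionals, which compare the solution with a monotone profile built from the solution itself.

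\textbf{AMS (2020) Subject Classification}: 35C07, 35B35, 35B40, 35Q92, 92C17
\end{quote}

\section{Introduction}

{\bf Models and Background}. We consider on the real line the system
\begin{equation}\label{KS}
u_t=(u^p)_{xx}-\chi[u(\ln w)_x]_x,\qquad w_t=-uw,
\end{equation}
for cells of density $u$ that consume a non-diffusing nutrient of concentration $w$. Here $\chi>0$ and $0<p\le1$, and the diffusion is called fast if $p<1$. The logarithmic sensitivity goes back to Keller and Segel \cite{KS}. The Hopf-Cole substitution $v=-(\ln w)_x$ of \cite{LS} turns \eqref{KS} into
\begin{equation}\label{uv}
u_t=(u^p)_{xx}+\chi(uv)_x,\qquad v_t=u_x.
\end{equation}

For $p=1$, the traveling waves of \eqref{uv} were found in \cite{WH}. Their stability under small perturbations of zero mass was proved in \cite{LW} away from vacuum and in \cite{JLW} with a vacuum end state. Discontinuous perturbations of zero mass are treated in \cite{PW}. Choi, Kang, Kwon and Vasseur \cite{CKKV} proved a contraction property, up to a time-dependent shift, for large perturbations of any mass, and global existence followed in \cite{CKV}. These two results require a weak wave with positive end states. The extension to strong waves and to vacuum is raised as an open problem in \cite{CKV}. For $p<1$, the only stability theorem we know is that of Li, Li, Li and Mei \cite{LLLM}, which is the closest work to ours.

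{\bf Traveling waves and singularities}. Given $u_-,w_+>0$, the system \eqref{KS} has a monotone wave $(U,W)(x-st)$ from $(u_-,0)$ to $(0,w_+)$, with $s=\sqrt{\chi u_-}$ \cite{LLLM}. The corresponding wave of \eqref{uv} is $(U,V)$ with $V=-U/s$. The sensitivity is singular at the left end, and for $p<1$ the diffusivity is singular at the right end. The mass of a perturbation splits as
\[
\int_\R(u_0-U,\ v_0-V)\,dx=-x_0(u_-,v_-)+\gamma r_1,
\]
where $v_-=V(-\infty)$ and $r_1$ is the eigenvector of the outgoing characteristic family at $(u_-,v_-)$. Theorem 2.2 of \cite{LLLM} gives convergence to $(U,V)(x-st+x_0)$ under two conditions: $\gamma=0$, and the anti-derivative of the perturbation is small in a weighted $H^2$ space. The case $\gamma\neq0$ is left open there. We prove the following.
\begin{enumerate}
\item[(i)] If $\frac12\le p\le1$, perturbations of any size converge uniformly to the wave, up to a shift. If $0<p<\frac12$, the same is true when the relative entropy is small (Theorem \ref{T1}).
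\item[(ii)] If the perturbation has finite mass, the shift converges to $x_0$, whatever the value of $\gamma$ (Theorems \ref{T2} and \ref{T3}).
\end{enumerate}

{\bf Strategies for treating large perturbations}. We use the relative entropy of Dafermos and DiPerna \cite{Da,Di}. In \cite{CKKV} the solution is compared with a translate of the wave. We compare it instead with a deformed wave $y(x,t)$. For $p\ge\frac12$, $y(x,t)$ is the height of the wave at the point that has the same cell mass to its right as $x$ has. With one explicit correction term, the entropy relative to $y$ decreases along every solution. For $p<\frac12$ we choose $y$ by minimizing the relative entropy plus a penalty on the deformation.

Either functional shows that the perturbation near the front is square integrable in time. Weighted estimates, which need no smallness, extend this control to the whole line. To identify the shift, we add a multiple of the anti-derivative of the entropy to the anti-derivative of each characteristic component. The sum satisfies a scalar differential inequality, so no diffusion wave has to be constructed.

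Several auxiliary tools are borrowed. Weights that are negative powers of $U$ come from \cite{JLW,LLLM}, and the combination of a monotone weight with a shift comes from \cite{CKKV}. De Giorgi truncation was applied to \eqref{uv} with $p=1$ in \cite{CKV}. The dissipation of $v_x$ is recovered as in \cite{Ka,LW}. For viscous shocks without vacuum, small perturbations of nonzero mass are treated in \cite{SX,MZ}. Recent work on weak shocks includes \cite{KMV} for general systems and \cite{ZZ} for large perturbations in the Navier-Stokes equations.

Section 2 contains the statements. Section 3 constructs the Lyapunov functionals and the global solution. Section 4 proves the convergence.

\section{Preliminaries and main results}

Replacing $(x,t,u,v,w)$ by
$\big(su_-^{1-p}x,\ s^2u_-^{1-p}t,\ u/u_-,\ sv/u_-,\ (w/w_+)^{\chi u_-^{1-p}}\big)$,
we may assume that $\chi=u_-=s=w_+=1$. With $q=-v$, the system \eqref{uv} becomes
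\begin{equation}\label{uq}
u_t+(uq)_x=(u^p)_{xx},\qquad q_t+u_x=0 .
\end{equation}
The wave is $u=q=U(x-t)$, where
\[
(U^p)_z=-U(1-U),\quad U(0)=\tfrac12,\qquad V=-U,\qquad W=e^{-M},\quad M(z)=\int_z^\infty U .
\]
Put
\[
b=-U_z/U=U^{1-p}(1-U)/p .
\]
Since $b$ is bounded, any two translates of $U$ are comparable. All derivatives of $b$ are $O(b)$, and $b_z\in L^2$. For $z\le0$ we have $b\asymp1-U\asymp e^{z/p}$. For $z\ge0$ we have $M\asymp U^p$, and if $p<1$ also $U^{p-1}\asymp1+z$ and $|b_z|\le Cb^2$.

We write $\|\cdot\|$ for the norm of $L^2(\R)$, $f_\pm=\max(\pm f,0)$, and a dot for $d/dt$. The relative entropy is $\eta(u|y)=u\ln(u/y)-u+y$. For $u,y,g>0$,
\begin{equation}\label{el}
(\sqrt u-\sqrt y)^2\le\eta(u|y)\le\frac{(u-y)^2}y,\qquad
|g-g^p|\le g^{p/2}|g-1|,\qquad \sqrt g\,|\ln g|\le|g-1| .
\end{equation}
In particular $y\le2u+2\eta(u|y)$.

We consider initial data with
\begin{equation}\label{data}
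u_0>0,\qquad u_0/U-1\in H^1,\qquad v_0-V\in H^1,\qquad U^{-1/4}(v_0-V)\in L^2,
\end{equation}
and set $H_0=\int_\R[\eta(u_0|U)+\frac12(v_0-V)^2]\,dx$. By a solution on $[0,T]$ we mean one with $u>0$ that satisfies, in the variable $z=x-t$,
\begin{gather*}
u/U-1,\ v-V\in C([0,T];H^1),\qquad U^{-1/4}(v-V)\in C([0,T];L^2),\\
U^{(p-1)/2}\partial_z^j(u/U)^p\in L^2(0,T;L^2),\qquad j=1,2 .
\end{gather*}

\begin{theorem}[Global stability]\label{T1}
Let $0<p\le1$ and assume \eqref{data}. If $p<\frac12$, assume also that
\begin{equation}\label{small}
\|u_0\|_{L^\infty}^3H_0\le\epsilon_p,
\end{equation}
where $\epsilon_p>0$ is a constant depending only on $p$. Then \eqref{uv} has a unique global solution. There is $X\in C^1([0,\infty))$ with $\dot X-1\in L^2(0,\infty)$ and $\dot X(t)\to1$ such that
\[
\sup_{x\in\R}|(u,v)(x,t)-(U,V)(x-X(t))|\to0\quad\text{as }t\to\infty .
\]
\end{theorem}

\begin{theorem}[Limit of the shift]\label{T2}
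Assume in addition that the improper integrals $I_u=\int_\R(u_0-U)\,dx$ and $I_v=\int_\R(v_0-V)\,dx$ converge. Put
\[
\lambda_\pm=\frac{1\pm\sqrt5}2,\qquad x_0=\frac{I_v-\lambda_+I_u}{1+\lambda_+}.
\]
Then $X(t)-t\to-x_0$, and $(u,v)(\cdot,t)-(U,V)(\cdot-t+x_0)\to0$ in $L^2\cap L^\infty$.
\end{theorem}

\begin{theorem}[The original model]\label{T3}
Let $w_0>0$, and let $u_0$ and $v_0=-(\ln w_0)_x$ be as in Theorem \ref{T1}. Suppose that $I_u$ converges, that $w_0(+\infty)=1$, and that $\ln(w_0/W)$ has a finite limit $I_v$ at $-\infty$. Then the solution of \eqref{KS} is global, and
\[
\sup_{x\in\R}|(u,w)(x,t)-(U,W)(x-t+x_0)|\to0\quad\text{as }t\to\infty .
\]
\end{theorem}

\begin{remark}
These results contain Theorems 2.2 and 2.4 of \cite{LLLM} for every $0<p<1$. There $u_0/U-1$ and $U^{-1/2}(v_0-V)$ are small in $H^1$, which implies \eqref{data} and \eqref{small}. The stronger weight on $v-V$ is propagated by the second equation of \eqref{loc} below. The condition $\gamma=0$ reads $I_u+I_v=0$. We need neither this condition nor any norm of the anti-derivatives.
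\end{remark}

\begin{remark}
Condition \eqref{small} allows perturbations with large amplitude and large derivatives. We do not know whether it can be removed when $p<\frac12$.
\end{remark}

\section{Existence of global solutions}

The aim of this section is the following statement.

\begin{proposition}\label{P}
Under the assumptions of Theorem \ref{T1}, the system \eqref{uq} has a unique global solution. There are $\D\in L^1(0,\infty)$ and decreasing homeomorphisms $y(\cdot,t):\R\to(0,1)$ such that
\begin{equation}\label{P1}
\|u\|_{L^\infty}+\int\eta(u|y)\,dx+\|q-y\|+\int y(1-y)\,dx\le C\qquad\text{for all }t\ge0 .
\end{equation}
If $x_*(t)$ denotes the point where $y=\frac12$, then for every $L>0$ and almost every $t$,
\begin{equation}\label{P2}
\int_{|x-x_*|<L}\big(|u-U(x-x_*)|^2+|q-U(x-x_*)|^2\big)\,dx\le C_L\D(t).
\end{equation}
\end{proposition}

\subsection{Local solutions and barriers}

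\begin{lemma}\label{Lloc}
Under \eqref{data} there is a unique maximal solution, defined on an interval $[0,T_*)$. If $T_*<\infty$, then $\ln(u/U(x-t))$ is unbounded on $\R\times[0,T_*)$.
\end{lemma}

\begin{proof}
In the variable $z=x-t$, put $\rho=u/U$, $\sigma=\rho^p$, $\psi=q-U$ and $A=U^{p-1}$. Then $A\ge1$, $A_z$ is bounded, and
\begin{equation}\label{loc}
\begin{cases}
\rho_t=A\sigma_{zz}+(1-U)(\rho-2\sigma)_z+(1-2U)b(\sigma-\rho)-(\rho\psi)_z+b\rho\psi,\\
\psi_t-\psi_z=-(U(\rho-1))_z .
\end{cases}
\end{equation}
Suppose that $|\ln\rho|\le K$, and let $N_0=\|\rho-1\|^2+\|\psi\|^2$ and $N_1=\|\sigma_z\|^2+\|\psi_z\|^2$. Test \eqref{loc} first with $(\rho-1,\psi)$ and then with $-(p\rho^{p-1}\sigma_{zz},\psi_{zz})$. The superquadratic terms satisfy
\[
\|\psi\sigma_z\|^2\le(N_0+N_1)\|\sigma_z\|^2,\qquad
\|\psi_z\|\|\sigma_z\|_{L^4}^2\le\delta\|\sigma_{zz}\|^2+C_\delta\|\sigma_z\|^2\|\psi_z\|^{4/3}.
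\]
Therefore, with constants depending on $K$,
\begin{equation}\label{locest}
\dot N_0+c\|\sqrt A\sigma_z\|^2\le CN_0,\qquad
\dot N_1+c\|\sqrt A\sigma_{zz}\|^2\le C(1+\|\sigma_z\|^2)(1+N_0+N_1).
\end{equation}
By Gronwall's lemma, $N_0$, $N_1$ and the time integrals of the dissipation terms are bounded on bounded time intervals.

To construct a solution, modify the function $\rho=\sigma^{1/p}$ outside a neighborhood of the range of $\sigma(\cdot,0)$, so that it is increasing and affine near $\pm\infty$. Truncate the factor $\rho$ in $\rho\psi$ there, and replace $A$ by bounded functions $A_k\ge1$ with $|A_{k,z}|\le C$ and $A_k\uparrow A$. The result is a uniformly parabolic equation coupled to a transport equation, which is solved locally in $H^1$ by the usual contraction argument. The estimates \eqref{locest} now hold without any assumption on $\rho$, uniformly in $k$. Local compactness gives a solution with coefficient $A$.

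Let $\mathcal V=\{f\in L^2:\sqrt Af_z\in L^2\}$. The space $C_c^\infty$ is dense in $\mathcal V$, because $A\le C(1+|z|)$. The functions $\rho-1$ and $\sigma_z$ lie in $L^2(0,T;\mathcal V)$, and their time derivatives lie in $L^2(0,T;\mathcal V')$. Hence they belong to $C([0,T];L^2)$, and the modifications are inactive for a short time. The required properties of $\psi$ follow by integrating its equation along characteristics. If $T_*<\infty$ and $\ln\rho$ is bounded, the same argument gives continuity up to $T_*$, and the solution can be continued.

For uniqueness, take two solutions and put
\[
f=\int_0^t\big[(u_1^p-u_2^p)_x-u_1q_1+u_2q_2\big]\,dt',\qquad g=\int_0^t(u_1-u_2)\,dt' .
\]
Then $f_x=g_t=u_1-u_2$ and $g_x=q_2-q_1$. Since $u_1$ and $u_2$ are bounded,
\[
\frac12\frac d{dt}(\|f\|^2+\|g\|^2)+c\|f_x\|^2\le\int\big[(g-u_2g-q_1f)f_x-u_{2x}fg\big]dx .
\]
As $u_{2x}\in L^2(0,T;L^\infty)$, Gronwall's lemma gives $f=g=0$.
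\end{proof}

\begin{lemma}\label{Lbar}
Suppose that for each $t<T_*$ there is $x_*(t)$ with $\|q-\mathbf 1_{x<x_*}\|\le R$.
\begin{enumerate}
\item[(a)] There is $\tau=\tau(p,R)>0$ with the following property. If $K\ge2$ and $u(\cdot,t_0)\le K$, then $u<2K$ for $t_0\le t\le t_0+\tau K^{-3(1-p)}$, $t<T_*$.
\item[(b)] If $u$ is bounded on $\R\times[0,T_*)$, then $T_*=\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\varrho=u/\bar U$ and $D=pu^{p-1}$. For $\bar U=KU(x-t_0-c(t-t_0))$ we have
\begin{equation}\label{bar}
\varrho_t=(D\varrho_x-\varrho q)_x+b\big[-(p+1)D\varrho_x+K^{p-1}(1-2U)\varrho^p+q\varrho-c\varrho\big],
\end{equation}
where $U$ and $b$ have the same argument as $\bar U$. For $\bar U=K$ the same equation holds with $b=0$. For upper bounds we take $K\ge2$, $c\ge1$ and $f=\varrho-1$. For lower bounds we take $K\le\frac12$, $c\le-1$ and $f=2(1-\varrho)$. In each case $\{f>0\}$ lies in the bounded set $\{|u/U(x-t)-1|>\frac12\}$.

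Assume that $f(\cdot,t_0)\le0$, and that $f\le1$ and $D\ge d$ on $[t_0,t_1]$, where $0<d\le1$. Test the equation for $f$ with $f_k=(f-k)_+$, $0\le k\le1$. On $\{f>k\}$ we have $\frac12\le\varrho\le2$ and $bD\le C_K$. Write $q=q_1+\mathbf 1_{x<x_*}$. The first three terms in the bracket of \eqref{bar} contribute at most
\[
\frac14\int D|\partial_xf_k|^2+\int_{f>k}q_1^2+C_K\int bf_k .
\]
The fourth term absorbs the last integral if $|c|$ is large, depending on $K$. Moreover $|\int\varrho q_1\partial_xf_k|\le2R\|\partial_xf_k\|$. Since $\varrho$ is an affine function of $f$, we also have $|\int_{-\infty}^{x_*}\varrho\,\partial_xf_k|\le2$. Hence
\[
\frac d{dt}\|f_k\|^2+d\|\partial_xf_k\|^2\le B\,\mathbf 1_{\{\sup_xf>k\}},\qquad B=C(1+R^2)/d,
\]
with $C$ independent of $K$.

Let $m(k)$ be the measure of the set of $t\in[t_0,t_1]$ with $\sup_xf>k$. From $\|f_k\|_{L^\infty}^4\le\|f_k\|^2\|\partial_xf_k\|^2$ we get
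\[
(k'-k)^4m(k')\le B^2d^{-1}m(k)^2\qquad(k'>k).
\]
Suppose that $t_1-t_0\le\bar m:=2^{-12}d/B^2$. By induction $m(\frac12-2^{-j-1})\le16^{-j}\bar m$ for all $j$, so $f\le\frac12$. By continuity in $t$, the assumption $f\le1$ therefore persists for a time $\bar m=c(p,R)d^3$.

For (a), take $\bar U=K$ and $d=p(2K)^{p-1}$. For (b), take $d=p(\sup u)^{p-1}$. Two-sided bounds on $u/U(x-t)$ then propagate, with new constants, over time steps of a fixed length. Lemma \ref{Lloc} gives $T_*=\infty$.
\end{proof}

\subsection{A Lyapunov functional for $\frac12\le p\le1$}

Given a decreasing profile $y(\cdot,t)$, we write
\[
g=u/y,\qquad r=q-y .
\]
At a fixed time we use $y\in(0,1)$ as a coordinate, with $dy=|y_x|\,dx$, and a prime denotes $d/dy$.

For $\frac12\le p\le1$ we choose
\[
y(x,t)=U\Big(M^{-1}\Big(\int_x^\infty u(x',t)\,dx'\Big)\Big)
\]
and define
\begin{equation}\label{Emass}
E(t)=\int_\R\Big[\eta(u|y)+\frac{r^2}2+G(u,y)\Big]dx,\qquad
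G(u,y)=(1-y)\,u\int_u^\infty\frac{(y^p-s^p)_+^{1/p}}{s^2}\,ds .
\end{equation}
Note that $0\le G\le y(1-y)$. Put $f=u^p-y^p$ and $k=-f_x/u$.

\begin{lemma}\label{Lmass}
Let $\frac12\le p\le1$. Then $E$ is finite and locally absolutely continuous on $[0,T_*)$, and
\begin{equation}\label{Dmass}
\D:=-\dot E\ge c\int_0^1\Big[(r+k)^2+\frac{g^{1-p}k^2}{1-y}+y(\sqrt g-1)^2\Big]dy,\qquad c=c(p)>0 .
\end{equation}
\end{lemma}

\begin{proof}
\emph{Step 1: an identity for $\D$.} Let $h=q-(u^p)_x/u$, so that $u_t+(uh)_x=0$. The definition of $y$ gives
\begin{equation}\label{ytr}
y_t+hy_x=0,\qquad (y^p)_x=-(1-y)u,\qquad h-1=r+k .
\end{equation}
On compact time intervals $u\asymp U(x-t)$. Hence $g$ is bounded above and below, $1-y$ decays exponentially as $x\to-\infty$, and $E$ is finite. With $\theta=uG_u-G=-(1-y)f_-^{1/p}$ we have
\begin{align*}
\eta(u|y)_t+(uh\ln g-u+y)_x&=(h-1)(u-y)_x,\\
(r^2/2)_t&=-r(u-y)_x+r(h-1)y_x,\\
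G_t+(Gh+\theta(h-1))_x&=(h-1)\theta_x .
\end{align*}
On compact time intervals the fluxes are in $L^2_{x,t}$, and the sum of the right-hand sides is in $L^1_{x,t}$. Adding and integrating, we obtain
\begin{equation}\label{id1}
\begin{aligned}
\D&=\int_0^1\big[k(u-y)'+(r+\theta')(r+k)\big]dy\\
&=\int_0^1\Big[\Big(r+\frac{\theta'+k}2\Big)^2+k(u-y)'-\frac{(\theta'-k)^2}4\Big]dy .
\end{aligned}
\end{equation}

\emph{Step 2: the middle term.} Set
\begin{gather*}
\beta=\frac{1-p}p\in[0,1],\qquad \gamma=g^{1-p},\qquad Z=\frac k{1-y}=\frac{f'}{py^{p-1}},\\
\Psi=g-1-\frac{g^p-1}p,\qquad R=1-\gamma+\beta(g^p-1).
\end{gather*}
Then $\Psi\ge0$. Also $R\ge0$, because $\gamma=(g^p)^\beta$ is concave in $g^p$; this uses $p\ge\frac12$. From $u^p=y^p+f$ we find
\[
(u-y)'=\gamma Z+\gamma-1,\qquad (y\Psi)'=(\gamma-1)Z-R .
\]
Thus $Z(u-y)'=\gamma Z^2+R+(y\Psi)'$. Since $y\Psi$ vanishes at both ends,
\begin{equation}\label{id2}
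\int_0^1k(u-y)'\,dy=\int_0^1\big[(1-y)(\gamma Z^2+R)+y\Psi\big]dy .
\end{equation}

\emph{Step 3: the negative term.} Let $P=(1-g^p)_+^{1/p}$, so that $P\le(1-g^p)_+\le(1-g)_+$. Almost everywhere,
\[
\theta'-k=yP-(1-y)\vartheta Z,\qquad
\vartheta=\begin{cases}1-(1-g^p)^\beta,&g<1,\\1,&g\ge1.\end{cases}
\]
For $g<1$ we have $0\le\vartheta\le g^p\le\gamma\le1$. So $\vartheta^2\le\gamma$ for all $g$, and by convexity
\begin{equation}\label{id3}
(\theta'-k)^2\le yP^2+(1-y)\gamma Z^2 .
\end{equation}
We bound $\int yP^2$ in two ways. First, the second derivative of $\Psi$ with respect to $g^p$ is at least $\beta$ when $g\le1$. Hence
\begin{equation}\label{id4}
\beta P^2\le2\Psi .
\end{equation}
Second, for $F=O(y)$, expanding $\int_0^1(1-y)(F'-F/y)^2dy\ge0$ gives Hardy's inequality
\begin{equation}\label{hardy}
\int_0^1\frac{F^2}y\,dy\le\int_0^1(1-y)F'^2\,dy .
\end{equation}
With $F=(y-u)_+$ this yields $\int yP^2\le2\int_{g<1}(1-y)[\gamma Z^2+(1-\gamma)^2]$. For $g<1$ and $\beta>0$,
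\[
-\frac{dR}{d\gamma}=1-\gamma^{1/\beta-1}\ge1-\gamma^{1-\beta}\ge(1-\beta)(1-\gamma).
\]
So $(1-\beta)(1-\gamma)^2\le2R$ for $g<1$, and this is trivial if $\beta=0$. Together with \eqref{id4} we get
\begin{equation}\label{id5}
\int_0^1yP^2dy=\big(\beta+(1-\beta)\big)\int_0^1yP^2dy\le\int_0^1\big[2y\Psi+(1-y)(2\gamma Z^2+4R)\big]dy .
\end{equation}

\emph{Step 4: conclusion.} Inserting \eqref{id2}, \eqref{id3} and \eqref{id5} into \eqref{id1} gives
\[
\D\ge\int_0^1\Big[\Big(r+\frac{\theta'+k}2\Big)^2+\frac14(1-y)\gamma Z^2+\frac12y\Psi\Big]dy .
\]
It follows that $\int y(\sqrt g-1)^2\le C\D$. For $p<1$ this holds because $\Psi\ge c(\sqrt g-1)^2$. For $p=1$ it follows from \eqref{hardy} with $F=u-y$, since then $F'=Z$. As $P\le2|\sqrt g-1|$, \eqref{id3} gives $\int(\theta'-k)^2\le C\D$. Hence $\int(r+k)^2\le C\D$.
\end{proof}

\subsection{A Lyapunov functional for $0<p<\frac12$}

Let $a=1-\varepsilon y$, where $0<\varepsilon\le\frac1{10}$. Consider nonincreasing functions $y:\R\to(0,1]$ with limits $1$ and $0$ such that $y^p$ is absolutely continuous. Put $\Omega=-(y^p)_x$ and
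\[
J_t[y]=\int_\R a\Big[\eta(u|y)+\frac{r^2}2+\eta\big(\Omega\,|\,y(1-y)\big)\Big]dx,\qquad E(t)=\inf_yJ_t[y],
\]
where $\eta$ is extended to $[0,\infty)^2$ by lower semicontinuity. The last term vanishes for translates of $U$, so $E(0)\le H_0$. Since $\int\Omega\,dx=1$, \eqref{el} gives
\begin{equation}\label{width}
\int y(1-y)\,dx\le2+3J_t[y].
\end{equation}
We write $\kappa=\Omega/y$, $\theta=a(\Omega-y(1-y))$ and $\sigma=yg'/g$.

\begin{lemma}\label{Lmin}
Let $0<p<\frac12$. The infimum $E(t)$ is attained at a decreasing homeomorphism $y:\R\to(0,1)$, and $E$ is locally absolutely continuous. There are $\varepsilon,c>0$, depending only on $p$, such that if $H_0<p/30$, then for almost every $t<T_*$,
\begin{equation}\label{Dmin}
\D:=-\dot E\ge c\int_0^1\big[(g-1)^2+gr^2+\kappa g^p\sigma^2\big]dy+c\sup\theta^2 .
\end{equation}
\end{lemma}

\begin{proof}
\emph{Step 1: the minimizer.} Along a minimizing sequence, the functions $\Omega$ are uniformly integrable, because $\eta(\Omega|y(1-y))\ge(\Omega\ln\Omega-\Omega)_+$. The points $x_*$ where $y=\frac12$ stay bounded, by \eqref{width} and the bound on $\|q-y\|$. Along a subsequence, $y$ converges locally uniformly and $\Omega$ converges weakly in $L^1_{loc}$. The integrand is nonnegative, lower semicontinuous, and convex in $\Omega$. Such integrals are lower semicontinuous under this convergence \cite{Io}. The limit has the right end states by \eqref{width}, and it is positive because $\eta(u|0)=\infty$. So it is a minimizer.

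Composing $y$ with compactly supported deformations of the $x$-axis gives the Euler-Lagrange equation
\begin{equation}\label{EL}
\theta_x=Qy_x,\qquad Q=a(1-g-r)-\varepsilon\big(\eta(u|y)+r^2/2\big).
\end{equation}
It implies $|\Omega_x|\le C\Omega$ on compact sets. Hence $\Omega>0$ everywhere, $y$ is a coordinate, and $\theta'=Q$. Since $Q$ is bounded above and $\theta\in L^1(dx)$, $\theta$ tends to $0$ at both ends. As $\theta\le Cy$, the function $\kappa=1-y+\theta/(ay)$ is bounded.

Let $\Lambda=\sup\kappa$. Then $|y_x|\le\Lambda y/p$, so $\int_0^y|r|\,dy\le y\|r\|\sqrt{\Lambda/p}$. Since $Q\le1+|r|$,
\[
\Lambda\le1+\tfrac{10}9\big(1+\|r\|\sqrt{\Lambda/p}\big).
\]
Therefore
\begin{equation}\label{k3}
E(t)\le p/30\quad\Longrightarrow\quad\|r\|^2\le p/10,\qquad\kappa\le3,\qquad\int_0^1r^2dy\le1 .
\end{equation}

\emph{Step 2: the derivative of $E$.} We have $(y^{p-1})_x=(1-p)\kappa/p$. Thus, on a compact time interval, all minimizers satisfy $y\ge cU$ with one constant $c$. In particular $g$ is bounded. Also $\|\sqrt U\ln(u/y)\|+\|q-y\|\le C$, even if $(u,q)$ and $y$ are taken at different times of the interval. Since $U^{-1/2}u_t$ and $q_t$ belong to $L^2_{x,t}$, the function $E$ is absolutely continuous.

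For a minimizer $y$ at time $t$, the function $t'\mapsto J_{t'}[y]-E(t')$ has a minimum at $t'=t$. So for almost every $t$, with $h=q-(u^p)_x/u=y+r+\kappa g^{p-1}(1+\sigma)$,
\[
\dot E=-\int a\big[(uh)_x\ln g+ru_x\big]dx=\int_0^1\big[-ag\sigma(h-r)+agr+\varepsilon ygh\ln g\big]dy .
\]
Here and in the next sentence the integrals are improper, and the boundary terms vanish. We add $0=\int_0^1(gQ+\theta g')\,dy$, and use $\theta g'=a(\kappa-1+y)g\sigma$ and $-\int ag\sigma=\int(a-\varepsilon y)(g-1)$. The result is
\begin{equation}\label{id6}
\dot E=\int_0^1\Big\{-(a-\varepsilon y)(g-1)^2-\frac\varepsilon2gr^2+a\kappa\big[\sigma(g-g^p)-g^p\sigma^2\big]+\varepsilon yg(h-g)\ln g\Big\}dy .
\end{equation}

\emph{Step 3: the sign.} Assume that $E(t)\le p/30$. In this step the constants $C$ depend only on $p$. We split
\[
g(h-g)=\big[g(1-g)+(1-y)(g^p-g)\big]+\kappa g^p\sigma+gr+\frac{\theta g^p}{ay}.
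\]
The product of the bracket with $\ln g$ is nonpositive. For the other terms we use \eqref{el}, \eqref{k3} and $(g^{p/2}+g^p)|\ln g|\le C|g-1|$. The terms of \eqref{id6} containing $\sigma$ add up to at most
\[
a\kappa\big[(1+C\varepsilon)|g-1|g^{p/2}|\sigma|-g^p\sigma^2\big]\le\tfrac56(1+C\varepsilon)^2(g-1)^2-\tfrac1{10}a\kappa g^p\sigma^2 .
\]
Next, $\varepsilon ygr\ln g\le\frac\varepsilon4gr^2+\varepsilon(g-1)^2$. Finally, since $\theta$ vanishes at both ends,
\begin{equation}\label{th}
\sup|\theta|\le\int_0^1Q_+\,dy\le\int_0^1(|g-1|+|r|)\,dy\le C\Big(\int_0^1[(g-1)^2+gr^2]\,dy\Big)^{1/2}.
\end{equation}
In the last step, the set $\{g<\frac14\}$ has measure at most $2\int(g-1)^2dy$, and on it we used $\int r^2dy\le1$. So the term with $\theta$ contributes at most $\frac\varepsilon8\int gr^2+C\varepsilon\int(g-1)^2$. Altogether,
\[
\D\ge\int_0^1\Big[\Big(\frac16-C\varepsilon\Big)(g-1)^2+\frac\varepsilon8gr^2+\frac1{10}a\kappa g^p\sigma^2\Big]dy .
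\]
Fix $\varepsilon$ small. With \eqref{th}, this gives \eqref{Dmin} as long as $E\le p/30$. Since $E(0)<p/30$, that condition holds for all $t<T_*$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P}]
Take $y$, $E$ and $\D$ from Lemma \ref{Lmass} or Lemma \ref{Lmin}. Then $E(t)\le E(0)$ and $\int_0^{T_*}\D\,dt\le E(0)$. The integral $\int y(1-y)\,dx$ is bounded. For $p<\frac12$ this is \eqref{width}. For $p\ge\frac12$ it follows from $y\le2u+2\eta(u|y)$ and $\int(1-y)u\,dx=1$; see \eqref{ytr}. So Lemma \ref{Lbar} applies, and for $p<\frac12$ the constant $R$ depends only on $p$.

We next bound $N(t)=\|u(\cdot,t)\|_{L^\infty}$. Note that $\int_{u>2}u\,dx\le CE(0)$.

Let $p\ge\frac12$. The integral of the middle term in \eqref{Dmass} equals $p^{-1}\int u^{-p}f_x^2\,dx$. If $N\ge16$, then $f\ge\frac34N^p$ at a maximum point of $u$, while $f\le\frac12N^p$ where $u=2$. Integrating $\partial_xf^{(1+p)/(2p)}$ between such points gives
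\[
N^{1+p}\le C\Big(\int_{u>2}u^{(1-p)/2}|f_x|\,dx\Big)^2\le CE(0)\D .
\]
By Lemma \ref{Lbar}(a), a passage of $N$ from $K\ge16$ to $2K$ therefore contributes at least
\[
cK^{1+p}K^{-3(1-p)}=cK^{4p-2}\ge c
\]
to $\int\D\,dt$. Only finitely many such passages can occur, so $N$ is bounded.

Let $p<\frac12$. We have $\int\kappa g^p\sigma^2dy=p\int u^p(\ln g)_x^2\,dx$, and $1/y\le(g-1)^2$ where $u>2$. If $N\ge3$, then
\[
\ln\tfrac32\le\int_{u>2}|(\ln g)_x|\,dx+\int_{u>2}\frac{dy}y\le C(\sqrt\D+\D),
\]
so $\D\ge c(p)$. A passage of $N$ from $K=3\|u_0\|_{L^\infty}$ to $2K$ would force $H_0\ge c(p)K^{-3}$. This contradicts \eqref{small} if $\epsilon_p$ is small.

In both cases Lemma \ref{Lbar}(b) gives $T_*=\infty$, and \eqref{P1} is proved.

By \eqref{P1}, it suffices to prove \eqref{P2} when $\D(t)$ is small, depending on $L$. Write $y=U(\zeta(x))$, so that $\zeta(x_*)=0$, and let $I=U([-2L,2L])$. We claim that
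\begin{equation}\label{cl}
\int_I\big[(g-1)^2+r^2\big]dy+\sup_{y\in I}|\zeta_x-1|^2\le C_L\D .
\end{equation}
For $p\ge\frac12$ we have $\zeta_x=g$. Choose $\delta>0$ such that $|f|\le\delta$ implies $\frac12\le g\le2$ on $I$. By \eqref{Dmass}, the truncation of $f$ at $\pm\delta$ has squared $H^1(I)$ norm at most $C_L\D$. For small $\D$ it therefore equals $f$, and \eqref{cl} follows from \eqref{Dmass}. For $p<\frac12$ we have $\zeta_x-1=\theta/(ay(1-y))$, which \eqref{Dmin} controls. For small $\D$, $\kappa$ is then bounded below on $I$. Hence $\|g^{p/2}-1\|_{H^1(I)}^2\le C_L\D$ and $g\ge\frac12$ on $I$, and \eqref{cl} follows from \eqref{Dmin}.

By \eqref{cl}, on $|x-x_*|<L$ we have $y\in I$, $dy\asymp dx$ and $|y-U(x-x_*)|^2\le C_L\D$. This proves \eqref{P2}.
\end{proof}

\section{Nonlinear stability}

This section relies only on Proposition \ref{P} and uses no smallness. Constants may depend on the solution, but not on $t$.

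\subsection{Reformulation of the problem}

Choose $\varpi\in C_c^\infty(-L_0,L_0)$ with $\varpi\ge0$ and $\int\varpi=1$. Taking $L_0$ large, we can make $\|\varpi\|$ so small that $|\varpi*(q-\mathbf 1_{x<x_*})|<\frac14$ for all $t$, and $|\varpi*(U-\mathbf 1_{x<0})|<\frac14$. Let $\Gamma$ be smooth, equal to $0$ on $(-\infty,\frac14]$ and to $1$ on $[\frac34,\infty)$. Define
\[
X(t)=\int\big[\Gamma(\varpi*q)-\Gamma(\varpi*U)\big]dx,\qquad \mu=\dot X-1 .
\]
Then
\[
X-x_*=\int\big[\Gamma(\varpi*q)-\Gamma(\varpi*U(\cdot-x_*))\big]dx,\qquad
\mu=\int\Gamma'(\varpi*q)\ \varpi_x*(q-u)\,dx .
\]
Both integrands vanish for $|x-x_*|>L_0$. By \eqref{P1} and \eqref{P2}, $|X-x_*|^2+\mu^2\le C\min(1,\D)$. By \eqref{uq} and \eqref{P1}, $\dot\mu$ is bounded. Hence $\mu\in L^2(0,\infty)$ and $\mu(t)\to0$.

From now on $z=x-X(t)$, $U=U(z)$, and
\[
\phi=u-U,\quad\psi=q-U,\quad\rho=u/U,\quad\ell=\ln\rho,\quad\nu=\sqrt u-\sqrt U,\quad\eta=\eta(u|U),\quad e=\eta+\psi^2/2 .
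\]
Proposition \ref{P} gives
\begin{equation}\label{local}
\|u\|_{L^\infty}+\|\psi\|\le C,\qquad\mu^2+\int_{-L}^L(\phi^2+\psi^2)\,dz\le C_L\D .
\end{equation}
In the variables $(z,t)$ the equations read
\begin{equation}\label{pert}
\phi_t=(uS-u\psi+\mu u)_z,\qquad\psi_t=(1+\mu)\psi_z-\phi_z-\mu bU,
\end{equation}
where
\[
uS=(u^p)_z+u(1-U)=pu^p\ell_z+U(1-U)(\rho-\rho^p).
\]
They imply the entropy identity
\begin{equation}\label{ent}
e_t=F_z+j,\qquad F=u\ell(S-\psi)+\frac{\psi^2}2+\mu e,\qquad j=-uS\ell_z+b\phi\psi-\mu b(\phi+U\psi).
\end{equation}
We shall use the identities
\[
\phi_z=u\ell_z-b\phi,\qquad 2\nu_z=\sqrt u\,\ell_z-b\nu,\qquad\eta_z=u\ell\ell_z-b\eta .
\]
Since $u$ is bounded, considering $\rho\le2$ and $\rho\ge2$ separately also gives
\begin{equation}\label{el2}
\begin{gathered}
\nu^2\le\eta\le C(1+|\ln U|)\nu^2,\qquad\phi^2\le C\eta,\qquad u\ell^2\le C(1+|\ln U|)\eta,\\
|\phi|+u|\ell|\le C(\sqrt{U\eta}+\eta),\qquad U|\rho-\rho^p|\le C\min(u^{p/2}\sqrt\eta,\ u^p).
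\end{gathered}
\end{equation}

\subsection{Energy estimates}

For $p=1$ the function $b$ does not vanish at $+\infty$, and we need a preliminary bound on the tail.

\begin{lemma}\label{Ltail}
If $p=1$, then $m_i(t):=\int_i^{i+1}u\,dz\le Ce^{-i/4}$ for all $i\ge0$ and $t\ge0$.
\end{lemma}

\begin{proof}
First, $m_i\to0$ as $i\to\infty$, uniformly in $t$. Indeed, \eqref{P1} gives $y\le C/i$ for $z\ge i$, and $Nu\le\eta(u|y)+e^Ny$ for every $N>0$.

Let $I=\int e^{z/2}(4u^2+q^2)\,dz$. By \eqref{uq},
\[
\dot I+\frac{1+\mu}2I=\int e^{z/2}\big[-8u_z^2+u^2-2qu_z+8uqu_z+4u^2q\big]dz .
\]
Young's inequality gives
\[
\dot I+\Big(\frac18-\frac{|\mu|}2\Big)I+\int e^{z/2}u_z^2\le C\int e^{z/2}u^2q^2 .
\]
On $(i,i+1)$ we have $\sup u^2\le C(m_i^2+m_i^{2/3}\|u_z\|_{L^2(i,i+1)}^{4/3})$ and $\|q\|_{L^2(i,i+1)}\le C$. So
\[
\int_i^{i+1}u^2q^2\le\delta\int_i^{i+1}u_z^2+C_\delta m_i^2\int_i^{i+1}q^2 .
\]
The intervals with large $i$ are absorbed on the left, and the rest of the line contributes a constant. Thus $\dot I+(\frac1{16}-\frac{|\mu|}2)I\le C$. Since $\mu\to0$, $I$ is bounded, and the claim follows.
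\end{proof}

\begin{lemma}\label{L2}
Let $a=U^{-1/2}$, $E_1=\int ae\,dz$ and $\D_1=\int a(u^p\ell_z^2+be)\,dz$. Then $E_1$ is bounded and $\D_1\in L^1(0,\infty)$.
\end{lemma}

\begin{proof}
Multiply \eqref{ent} by $a$. Since $a_z=ab/2$,
\begin{equation}\label{w1}
\dot E_1+\int a\Big[uS\Big(\ell_z+\frac{b\ell}2\Big)+\frac{b\psi^2}4\Big]=\int ab\Big[\psi\Big(\phi+\frac{u\ell}2\Big)-\mu\Big(\phi+U\psi+\frac e2\Big)\Big].
\end{equation}
Let $\Pi=\int_0^\ell(\frac12se^{ps}+e^s-e^{ps})\,ds$. Using $pbu^p=U(1-U)\rho^p$ and one integration by parts, we find
\[
\int auS\Big(\ell_z+\frac{b\ell}2\Big)=p\int au^p\ell_z^2+\frac12\int abU\big[(1-3U)\Pi+(1-U)(\rho-\rho^p)\ell\big].
\]
Both $\Pi$ and $(\rho-\rho^p)\ell$ are nonnegative. Their behavior as $\rho\to0,1,\infty$ shows that $U\Pi\le C\eta$ and $U[\Pi+(\rho-\rho^p)\ell]\ge c\eta$. So the integral on the left of \eqref{w1} is at least $c\D_1-C\int abU\eta$. On the right we use \eqref{el2}, $\int abU<\infty$ and $\int abe\le C\sqrt{E_1\D_1}$. This gives
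\begin{equation}\label{w2}
\dot E_1+c\D_1\le C\int ab(U+|\psi|)\eta+C\mu^2(1+E_1).
\end{equation}

We claim that the part $z>L$ of the last integral is at most $o(1)\D_1$ as $L\to\infty$, uniformly in $t$. This is clear for $abU\eta$. If $p<1$, put $f=ab\eta$. By \eqref{el2}, for $z>0$,
\[
|f_z|\le Cbf+abu|\ell\ell_z|\le C\sqrt{b(1+|\ln U|)}\ (f+au^p\ell_z^2),
\]
and the square root tends to $0$ as $z\to\infty$. Hence, with all $L^1$ norms taken on $(L,\infty)$,
\[
\int_L^\infty|\psi|f\le\|\psi\|\,\|f\|_{L^1}^{1/2}\|f_z\|_{L^1}^{1/2}\le o(1)\D_1 .
\]
If $p=1$, Lemma \ref{Ltail} and \eqref{el2} give
\[
\int_i^{i+1}\eta^2\le Ci^2\int_i^{i+1}\nu^2\ \sup_{(i,i+1)}\nu^2\le Ci^2e^{-i/4}\int_i^{i+1}(\eta+u\ell_z^2),
\]
and the claim follows from the Cauchy-Schwarz inequality.

Fix $L$ so large that this part is absorbed in \eqref{w2}. The part $z<L$ is at most $\delta\D_1+C_{L,\delta}\int_{-\infty}^Lb\phi^2$. For $z<0$,
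\[
(\rho-1)^2(z)\le2\int_{-1}^0(\rho-1)^2+2(1+|z|)\int_{-\infty}^0\rho_z^2\le C\D+C(1+|z|)\D_1 .
\]
We use this for $z<-L'$ with $L'$ large, where $b$ is exponentially small, and we use \eqref{local} on $(-L',L)$. We arrive at $\dot E_1+c\D_1\le C\D(1+E_1)$. Gronwall's lemma completes the proof.
\end{proof}

\begin{lemma}\label{H1}
The pair $(\phi,\psi)$ is bounded in $H^1$, and $\phi_z$, $\phi_{zz}$, $(uS)_z$ belong to $L^2(\R\times(0,\infty))$.
\end{lemma}

\begin{proof}
Put $\xi=\ell_z$, $H=\psi-S-\mu$, and
\[
E_2=\frac12\int(u\xi^2+\psi_z^2),\qquad\D_2=\int u^p\xi_z^2 .
\]
The energy identities below are justified by mollification. From $u_t+(uH)_z=0$ we get $\xi_t+H\xi_z=-H_{zz}-(\xi-b)H_z+b_zH$, and so
\[
\frac12\frac d{dt}\int u\xi^2=\int(u\xi_zH_z+u\xi b_zH).
\]
Also $\psi_{zt}-(1+\mu)\psi_{zz}=-u\xi_z-u\xi^2-N$, where $N=-2bu\xi+(b^2-b_z)\phi+\mu(bU)_z$. The terms $u\xi_z\psi_z$ cancel, and
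\begin{equation}\label{h1}
\dot E_2=-\int u\xi_zS_z+\int u\xi b_zH+\int\psi N_z-\int u\xi^2\psi_z .
\end{equation}
Differentiating $S=pu^{p-1}(\xi-b)+1-U$, which vanishes when $u=U$, gives
\begin{equation}\label{Sz}
uS_z=pu^p\big[\xi_z-(1-p)\xi^2+2(1-p)b\xi\big]+bU^2(\rho-\rho^p).
\end{equation}
The identity $\int(u^p\xi^3)_z=0$ reads $3\int u^p\xi^2\xi_z=-p\int u^p(\xi^4-b\xi^3)$. It implies
\[
\int u^p\xi^2\xi_z\le C\D_1,\qquad\int u^p\xi^4\le C(\D_1+\D_2).
\]
By \eqref{el2}, the first term in \eqref{h1} is therefore at most $-\frac p2\D_2+C\D_1$.

The second term is at most $C(\D_1+\mu^2)$, by \eqref{el2}, $|b_z|\le Cb$ and $b_z\in L^2$. For the third we use
\[
|N_z|\le Cb\big(u|\xi_z|+u\xi^2+u|\xi|+|\phi|+|\mu|U\big),
\]
which bounds it by $\delta\D_2+C_\delta(1+\|\psi\|_{L^\infty})\D_1+C\mu^2$. For the fourth, $\|\sqrt u\,\xi\|_{L^\infty}^2\le C\D_1^{1/2}(\D_1+\D_2)^{1/2}$ gives the bound
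\[
C\|\psi_z\|\D_1^{3/4}(\D_1+\D_2)^{1/4}\le\delta(\D_1+\D_2)+C_\delta\|\psi_z\|^{4/3}\D_1 .
\]
Hence $\dot E_2+c\D_2\le C(\D+\D_1)(1+E_2)$. So $E_2$ is bounded and $\D_2\in L^1(0,\infty)$. The assertions now follow from $\phi_z=u\xi-b\phi$, $(uS)_z=uS_z+(\xi-b)uS$, \eqref{Sz} and \eqref{el2}.
\end{proof}

Write $\R_-=(-\infty,0)$. Fix a smooth nonincreasing function $\zeta$ with $\zeta=1$ on $\R_-$ and $\zeta=0$ on $[1,\infty)$.

\begin{lemma}\label{Lconv}
We have $\psi_z\in L^2(\R_-\times(0,\infty))$, and $\|(\phi,\psi)\|_{L^\infty}\to0$ as $t\to\infty$.
\end{lemma}

\begin{proof}
By \eqref{pert} and Lemma \ref{H1}, $(\phi_t,\psi_t)$ is bounded in $L^2(t,t+1;L^2)$. By interpolation, $(\phi,\psi)$ is uniformly continuous in $t$ with values in $L^\infty$. Since $\|\phi\|_{L^\infty}^4\le C\|\phi_z\|^2$ is integrable in time, $\|\phi\|_{L^\infty}\to0$.

For large $t$ we thus have $u\ge c$ on $z\le1$. By \eqref{pert} and Lemmas \ref{L2} and \ref{H1}, the functions $u\psi_z+\phi_t$ and $\psi_t-(1+\mu)\psi_z$ lie in $L^2(\R\times(0,\infty))$. Multiply the first by $\zeta^2\psi_z$, and use
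\[
\int\zeta^2\phi_t\psi_z=\frac d{dt}\int\zeta^2\phi\psi_z+\int\zeta(\zeta\phi_z+2\zeta_z\phi)\psi_t .
\]
Here $\zeta\phi_z+2\zeta_z\phi\in L^2(\R\times(0,\infty))$, and $\int\zeta^2\phi\psi_z$ is bounded. Young's inequality gives $\zeta\psi_z\in L^2(\R\times(0,\infty))$.

Consequently $\|\psi\|_{L^\infty(-\infty,L)}^4\le C_L(\|\zeta\psi_z\|^2+\D)$ is integrable in time, so it tends to $0$ for each $L$. On $z>L$, Lemmas \ref{L2} and \ref{H1} give $|\psi|^4\le CU(L)^{1/2}$.
\end{proof}

\subsection{Estimates of the anti-derivatives}

We now assume that $I_u$ and $I_v$ converge. The fluxes in \eqref{uq} differ from those of the wave by functions in $L^2(0,T;H^1)$. So the improper integrals of $\phi$ and $\psi$ converge, locally uniformly in $t$, and mass is conserved. For $\lambda\in\{\lambda_+,\lambda_-\}$, that is $\lambda^2=\lambda+1$, put
\[
\omega_\lambda=\lambda\phi+\psi,\qquad\Sigma_\lambda(z,t)=\int_{-\infty}^z\omega_\lambda,\qquad\HH(z,t)=\int_{-\infty}^ze .
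\]
Conservation of mass reads
\begin{equation}\label{mass}
(\lambda+1)(X(t)-t)=\lambda I_u-I_v-\Sigma_\lambda(0,t)-\int_0^\infty\omega_\lambda\,dz .
\end{equation}

\begin{lemma}\label{Lright}
As $t\to\infty$, the integrals $\int_z^\infty\phi$ and $\int_z^\infty\psi$ tend to $0$, uniformly for $z$ bounded below.
\end{lemma}

\begin{proof}
By Lemma \ref{Lconv}, it suffices to show that they are small for $z\ge L$ when $L$ and $t$ are large. For $\phi$ this follows from $|\phi|\le C(U+\nu^2)$ and Lemma \ref{L2}.

For $\psi$, fix $x=X(t)+z$ and put $z(t')=x-X(t')$. The equation $q_t+u_x=0$ gives
\[
\int_z^\infty\psi(\cdot,t)=\int_{z(0)}^\infty\psi(\cdot,0)+\int_0^t(\phi-\mu U)(z(t'),t')\,dt' .
\]
Since $\mu\in L^2$, we have $z(t')\ge L-C+(t-t')/2$. So the first term on the right tends to $0$ as $t\to\infty$. For $z\ge0$ we have $U^{-1/2}\sqrt b\ge cU^{-p/2}$, and hence
\[
\nu^2(z)\le\int_z^\infty|\nu|\,|\sqrt u\,\ell_z-b\nu|\le CU(z)^{p/2}\D_1 .
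\]
The second term is therefore at most $CM(L-C)+CU(L-C)^{p/2}$ in absolute value.
\end{proof}

\begin{lemma}\label{Lleft}
\begin{enumerate}
\item[(a)] $\limsup_{t\to\infty}\|\Sigma_{\lambda_+}\|_{L^\infty(\R_-)}\le4\lambda_+\limsup_{t\to\infty}\HH(0,t)$.
\item[(b)] If $\Sigma_{\lambda_-}(0,t)$ is bounded, then $\limsup_{t\to\infty}\|\Sigma_{\lambda_-}\|_{L^\infty(\R_-)}<\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
We work on $z\le0$ and $t\ge t_0$, where $t_0$ is so large that $\mu$ and $n=(\phi^2+\psi^2)^{1/2}$ are small. We drop the index $\lambda$.

\emph{Step 1: a scalar inequality.} Let $\T=\partial_t+(\lambda-1-\mu)\partial_z$. From \eqref{uq},
\begin{align*}
\T\Sigma&=\lambda\big[(u^p-U^p)_z-\phi\psi+(1-U)(\phi+\psi)\big]-(\lambda+1)\mu(1-U),\\
\T\psi&=\lambda\omega_z-(1+\lambda^2)\phi_z-\mu bU .
\end{align*}
Put $\alpha=p\lambda/(1+\lambda^2)$, so that $\alpha\lambda>0$, and $\mathcal R=n|\phi_z|+(1-U)(n+|\phi_z|+|\mu|)$. Then
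\[
\T(\Sigma+\alpha\psi)=\alpha\lambda\omega_z-\lambda\phi\psi+O(\mathcal R).
\]
By Lemma \ref{L2}, $d(t)=\int_{\R_-}|j|\,dz$ is integrable on $(0,\infty)$. Integrating \eqref{ent} in $z$ and using $\lambda(\lambda-1)=1$, we get
\[
\lambda\T\HH=\tfrac12(\phi-\lambda\psi)^2+O(n^3+\mathcal R+d).
\]
Note that $(\phi-\lambda\psi)^2=(1+\lambda^2)n^2-\omega^2$. For either choice of sign, define
\[
\Theta=\pm(\Sigma+\alpha\psi)-4\lambda\HH-C_0\int_{t_0}^td .
\]
With a suitable $C_0$, independent of $t_0$, we obtain
\begin{equation}\label{Th}
\T\Theta\le\pm\alpha\lambda\omega_z+2\omega^2-n^2+C\phi_z^2+C(1-U)(n+|\phi_z|+|\mu|).
\end{equation}
Moreover $\Theta_z=\pm\omega+O(|\psi_z|+n^2)$.

\emph{Step 2: truncation.} Let $K=4/(\alpha\lambda)$. Define $\Phi(s)=e^{Ks}-1-Ks-K^2s^2/2$ for $s\ge0$ and $\Phi(s)=0$ for $s\le0$. Then
\[
\Phi''\ge K\Phi',\qquad\Phi'^2\le C\Phi\Phi'',\qquad\Phi''^2\le C\Phi'(1+\Phi),\qquad\Phi'+\Phi''\le C(1+\Phi).
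\]
Fix $k>0$ and evaluate $\Phi$ and its derivatives at $\Theta-k$. A subscript $0$ denotes the value at $z=0$. The set $\{\Theta>k\}$ is bounded, locally uniformly in $t$, so $Y(t)=\int_{\R_-}\Phi\,dz$ is finite. Multiply \eqref{Th} by $\Phi'$ and integrate. The first two terms give
\[
\int\Phi'(\pm\alpha\lambda\omega_z+2\omega^2)\le C\Phi_0'|\omega_0|-\frac{\alpha\lambda}2\int\Phi''\Theta_z^2+C\int\Phi''(\psi_z^2+n^4).
\]
For the remaining terms we use
\begin{gather*}
C\Phi''n^4\le\Phi'n^2+C(1+\Phi)n^6,\qquad C\Phi_0'|\omega_0|\le\delta\Phi_0+C_\delta\Phi_0''\omega_0^2,\\
C\Phi'(n+|\phi_z|+|\mu|)\le\delta\Phi+C_\delta\Phi''(n^2+\phi_z^2+\mu^2),\\
\int(1-U)\Phi\le C\Phi_0+C\int|\partial_z\sqrt\Phi|^2\le C\Phi_0+C\int\Phi''\Theta_z^2 .
\end{gather*}
Since $\Theta_z$ is bounded in $L^2(\R_-)$, we also have $\sup_z\Phi\le C(1+Y)$. For small $\delta$ it follows that
\begin{gather*}
\dot Y+\Big(\lambda-\frac54-\mu\Big)\Phi_0\le Cd_1(t)(1+Y),\\
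d_1=\omega_0^2+\mu^2+\int_{\R_-}\big[\phi_z^2+\psi_z^2+n^6+(1-U)n^2\big]dz .
\end{gather*}
On $\R_-$ we have $\int n^6\le C\int(\phi_z^2+\psi_z^2)$. So $d_1\in L^1(0,\infty)$, by Lemmas \ref{L2}--\ref{Lconv}.

\emph{Step 3: conclusion.} If $\lambda=\lambda_+$, the coefficient of $\Phi_0$ is positive, so $Y$ is bounded for every $k>0$. If $\lambda=\lambda_-$, the assumption in (b) lets us choose $k$ so large that $\Phi_0=0$ for all $t\ge t_0$, and again $Y$ is bounded.

By Lemma \ref{Lconv}, the oscillation of $\Theta$ over intervals of any fixed length tends to $0$ uniformly. The bound on $Y$ therefore forces $\limsup_{t\to\infty}\sup_z\Theta\le k$. This proves (b). For (a), let $k\to0$ and then $t_0\to\infty$.
\end{proof}

\subsection{Proof of main results}

\begin{proof}[Proof of Theorem \ref{T1}]
Proposition \ref{P} gives the unique global solution. The shift was constructed in Section 4.1, and Lemma \ref{Lconv} gives the convergence.
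\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Since $\HH(0,t)$ is bounded, Lemma \ref{Lleft}(a) shows that $\Sigma_{\lambda_+}$ is bounded on $\R_-$ for large $t$. By \eqref{mass} with $\lambda=\lambda_+$ and Lemma \ref{Lright}, $X(t)-t$ is bounded. By \eqref{mass} with $\lambda=\lambda_-$, so is $\Sigma_{\lambda_-}(0,t)$. Lemma \ref{Lleft}(b) now bounds $\Sigma_{\lambda_-}$ on $\R_-$ for large $t$.

We show that $\HH(0,t)\to0$. For $z\le0$ and $t\ge t_0$, with $t_0$ large, we have $|F|\le C_1(e+\phi_z^2)$. By \eqref{local} and Lemmas \ref{H1} and \ref{Lconv}, $F(0,\cdot)$ is integrable in time. So \eqref{ent} shows that $\HH(0,t)$ has a limit. For $R\ge1$, \eqref{ent} also gives
\[
\frac d{dt}\int\zeta(z+R+C_1t)\,e\,dz\le C\int_{-\infty}^{1-R}(\phi_z^2+|j|)\,dz .
\]
Hence $\sup_{t\ge t_0}\HH(-R-C_1t,t)\to0$ as $R\to\infty$. In particular $\HH(-(1+C_1)t,t)\to0$. On the remaining interval, an integration by parts gives, for both values of $\lambda$,
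\[
\int_{-(1+C_1)t}^0\omega_\lambda^2\,dz\le C\|\Sigma_\lambda\|_{L^\infty(\R_-)}\Big(\|\omega_\lambda\|_{L^\infty}+\sqrt t\,\|(\phi_z,\psi_z)\|_{L^2(\R_-)}\Big).
\]
Since $\|(\phi_z,\psi_z)\|_{L^2(\R_-)}^2$ is integrable in time, the right-hand side tends to $0$ along a sequence $t\to\infty$. The limit of $\HH(0,t)$ is therefore $0$.

Lemma \ref{Lleft}(a) now gives $\Sigma_{\lambda_+}(0,t)\to0$. By \eqref{mass} and Lemma \ref{Lright}, $X(t)-t\to-x_0$. The convergence in $L^\infty$ follows from Theorem \ref{T1}. The convergence in $L^2$ follows from $\HH(0,t)\to0$ on $z<0$, and from Lemmas \ref{L2} and \ref{Lconv} on $z>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
The assumptions give $\int_\R(v_0-V)\,dx=I_v$, so Theorem \ref{T2} applies. Put $w=w_0\exp(-\int_0^tu\,dt')$. Then $(\ln w)_x=q$ and $w(+\infty,t)=1$. Hence $(u,w)$ solves \eqref{KS}, and
\[
w=W(z)\exp\Big(-\int_z^\infty\psi\Big).
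\]
By Lemma \ref{Lright}, $w-W(z)\to0$ uniformly on $z\ge-L$, for each $L$. For $z<-L$ and large $t$, the bound $\|\psi\|\le C$ gives $w+W\le C\exp(z+C|z|^{1/2})$, which is small when $L$ is large. Since $X(t)-t\to-x_0$, the theorem follows.
\end{proof}

\end{document}
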